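\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}

\newcommand{\Cstar}{C^{*}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Her}{\mathrm{Her}}
\newcommand{\QT}{\mathrm{QT}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cl}[1]{\langle #1\rangle}

\newtheorem{innercustomthm}{Theorem}
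\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\title{Commutative Realization of Cuntz Classes in Stable Rank One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a unital, simple, separable, and infinite-dimensional $\Cstar$-algebra of stable rank one. We prove that the functional calculus of a generic self-adjoint element of $A$ represents every noncompact Cuntz class of $A_+$. In particular, the open sets of one commutative subalgebra realize all ranks, which answers a question of Thiel. The same subalgebra realizes every continuous affine family of faithful spectral measures, extending a theorem of Toms and Wan to stable rank one. We also show that the rank statement can fail for a Cartan subalgebra of a classifiable $\Cstar$-algebra, and that it can fail for every commutative subalgebra if separability is dropped.
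\end{abstract}
\maketitle

\section{Introduction}

A maximal abelian subalgebra of a $\mathrm{II}_1$ factor contains projections of every trace in $[0,1]$, so it meets every Murray-von Neumann equivalence class. In a unital simple $\Cstar$-algebra $A$, projections must be replaced by positive elements, and the trace of a projection by the rank $\tau\mapsto d_\tau(a)$, a lower semicontinuous affine function on the simplex $\QT(A)$ of normalized quasitraces. The rank problem asks whether every strictly positive function of this kind is the rank of an element of $(A\otimes\K)_+$. It was solved for $\Z$-stable algebras in \cite{BPT,ERS}, and by Dadarlat and Toms under strict comparison and restrictions on the tracial boundary \cite{DadarlatToms}. Thiel solved it for separable simple algebras of stable rank one \cite{Thiel2020}, and Antoine, Perera, Robert, and Thiel treated the nonsimple case \cite{APRT}.

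These theorems produce one operator for each function and give no relation between the operators. Thiel asked whether they can be chosen to commute \cite{ThielQuestion}. In paraphrase, the question reads as follows. If $A$ is unital and simple with stable rank one, is there a commutative subalgebra $C(X)\subseteq A$ such that every lower semicontinuous affine function $\QT(A)\to(0,1]$ has the form $\tau\mapsto\mu_\tau(U)$ for an open set $U\subseteq X$? Here $\mu_\tau$ is the measure that $\tau$ induces on $X$. He also asked whether a Cartan subalgebra always has this property.

The closest earlier results concern spectral measures. For unital, simple, separable, and $\Z$-stable $A$, Toms and Wan proved that every continuous affine map from $\QT(A)$ to the faithful probability measures on $[0,1]$ is the family of spectral measures of a positive element \cite{TomsWan}. An extension to pure algebras, with a proof due to Wan, appears in \cite[Theorem~2.5]{OusephToms}. Both proofs use strict comparison, under which a noncompact Cuntz class is determined by its rank. Finite, simple, separable, pure algebras have stable rank one \cite{Lin}, but algebras of stable rank one need not have strict comparison \cite{Toms2008}. In that wider setting, Cano and Toms have recently embedded the semigroup of rank functions in the Cuntz semigroups of certain Villadsen algebras \cite{CanoToms}, and Fu has proved that simple non-elementary algebras of stable rank one are almost divisible and, when unital, contain $\Z$ unitally \cite{Fu}.

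We answer the first of Thiel's questions affirmatively for all separable algebras. The subalgebra can be generated by one self-adjoint element, and it realizes the Cuntz classes themselves as well as their ranks. Below, $\mu_{\tau,h}$ denotes the spectral measure of $h$ with respect to $\tau$.

\begin{customthm}{I}\label{thm:main}
Let $A$ be a unital, simple, separable, and infinite-dimensional $\Cstar$-algebra of stable rank one. There is a dense $G_\delta$ set $\cG\subseteq A_\sa$ such that every $h\in\cG$ has the following properties:
\begin{enumerate}[label=(\roman*)]
\item Every $a\in A_+$ with noncompact Cuntz class is Cuntz equivalent to an element of $\Cstar(1,h)_+$.
\item For every lower semicontinuous affine $f:\QT(A)\to(0,1]$, there is an open set $U\subseteq\sigma(h)$ with $\mu_{\tau,h}(U)=f(\tau)$ for all $\tau\in\QT(A)$.
\end{enumerate}
\end{customthm}

Compact classes cannot be included in (i), for a $K$-theoretic reason given in Remark~\ref{rem:compact}. Our second theorem removes pureness from the Toms-Wan theorem and places all of the realizing elements in the same commutative subalgebra.

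\begin{customthm}{II}\label{thm:measures}
Let $A$ and $h\in\cG$ be as in Theorem~\ref{thm:main}, and let $\tau\mapsto\nu_\tau$ be a continuous affine map from $\QT(A)$ to the faithful Borel probability measures on $[0,1]$. Then there is a continuous $g:\sigma(h)\to[0,1]$ such that $\mu_{\tau,g(h)}=\nu_\tau$ for all $\tau\in\QT(A)$.
\end{customthm}

The question about Cartan subalgebras has a negative answer, even for a $\Cstar$-diagonal in a classifiable algebra and the constant function $1/2$.

\begin{customthm}{III}\label{thm:cartan}
For every $\varepsilon\in(0,1/2)$, there is a unital, simple, separable, nuclear, and $\Z$-stable $\Cstar$-algebra $A$ of stable rank one, satisfying the UCT, with a $\Cstar$-diagonal $C(X)$ such that every open set $U\subseteq X$ has $\mu_\tau(U)\notin(\varepsilon,1-\varepsilon)$ for some tracial state $\tau$ on $A$.
\end{customthm}

Finally, separability cannot be omitted from Theorem~\ref{thm:main}.

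\begin{customthm}{IV}\label{thm:nonseparable}
There is a unital simple AF algebra of density character $\aleph_1$ in which no commutative $\Cstar$-subalgebra realizes the ranks of all projections by open sets.
\end{customthm}

To prove Theorem~\ref{thm:main}, we show that a generic self-adjoint element has two approximate properties. Its spectrum near a rational point carries an arbitrarily small Cuntz class, and any class lying below an open part of its spectrum is carried, up to a small error, by a smaller open part. Both rest on the infima constructed in \cite{APRT} and on an order-theoretic lemma of Fu \cite{Fu}. We then exhaust a noncompact class one orthogonal piece at a time. Ouseph and Toms use such an exhaustion in pure algebras, where atomless spectral measures ensure that no rank is lost between consecutive steps \cite[Lemma~3.3 and Section~4]{OusephToms}. Without strict comparison, the losses have to be estimated in the Cuntz order and then removed by weak cancellation.

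Section~\ref{sec:preliminaries} collects the facts we need about Cuntz semigroups in stable rank one. Section~\ref{sec:generic} establishes the two generic properties and the absorption lemma. Theorems~\ref{thm:main} and~\ref{thm:measures} are proved in Section~\ref{sec:mainproofs}, and Theorems~\ref{thm:cartan} and~\ref{thm:nonseparable} in Section~\ref{sec:examples}.

\subsection*{AI Statement}

This paper, including its proofs, was written by an AI system.

\section{Preliminaries}\label{sec:preliminaries}

Until the end of Section~\ref{sec:mainproofs}, $A$ is unital, simple, separable, and infinite-dimensional, and has stable rank one. We refer to \cite{GardellaPerera} for background on the Cuntz semigroup $\Cu(A)$. We write $[a]$ for the class of $a\in(A\otimes\K)_+$, $\ll$ for compact containment, and $\Her(a)$ for $\overline{aAa}$. Every class is the supremum of a $\ll$-increasing sequence, and addition preserves $\ll$ and increasing suprema. We will often use the following consequence without comment: if $x\ll y+w$, then $x\le y'+w$ for some $y'\ll y$.

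\begin{proposition}\label{prop:order}
The semigroup $\Cu(A)$ has the following properties:
\begin{enumerate}[label=(\roman*)]
\item If $x'\ll x\le y$, then $x'+c\le y\le x+c$ for some $c$.
\item (Weak cancellation.) If $x+z\le y+z'$ and $z'\ll z$, then $x\le y$.
\item Any two classes have an infimum, and $(x+z)\wedge(y+z)=(x\wedge y)+z$.
\item If $z\ne0$ and $n\ge1$, then $nz'\le z$ for some $z'\ne0$.
\item If $z\ne0$ and $x'\ll x$, then $x'\le Nz$ for some $N\ge1$.
\item If $u\le Nz$, then $u\le N(u\wedge z)$. The infimum of two nonzero classes is nonzero.
\item If $x$ is noncompact, $x'\ll x$, and $n\ge1$, then $x'+nz\ll x$ for some $z\ne0$.
\item There is a countable set $\cB\subseteq\Cu(A)$ such that $x\ll y$ implies $x\ll b\ll y$ for some $b\in\cB$.
\end{enumerate}
\end{proposition}

\begin{proof}
Parts (i) and (ii) are \cite[Lemma~7.1 and Theorem~4.3]{RordamWinter}, part (iii) is \cite[Theorem~3.8]{APRT}, and part (iv) is \cite[Proposition~5.2.1]{Robert}. Parts (v) and (viii) are the usual consequences of simplicity and separability. For (vi), which is also \cite[Lemma~3.1]{Fu}, part (iii) gives
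\[N(u\wedge z)=\bigwedge_{j=0}^N\bigl(ju+(N-j)z\bigr),\]
and each term dominates $u$. The second assertion of (vi) follows from the first and (v).

For (vii), write $x=[a]$ and choose $\varepsilon>0$ with $x'\le[(a-\varepsilon)_+]$. As $x$ is noncompact, $\sigma(a)$ meets $(0,\varepsilon)$. Take a continuous $f\ge0$ supported in an interval $(\delta,\varepsilon)$, with $\delta>0$ and $f(a)\ne0$. Then $x'+[f(a)]\le[(a-\delta)_+]\ll x$, and we apply (iv) to $[f(a)]$.
\end{proof}

The next two facts turn inequalities in $\Cu(A)$ into inclusions in $A$. The first follows from the description of the order in $\Cu(A)$ by embeddings of Hilbert modules \cite[Theorem~3]{CEI}. The second is \cite[Proposition~2.4]{Rordam1992}, applied in a hereditary subalgebra.

\begin{proposition}\label{prop:spatial}
Let $b\in A_+$ and $B=\Her(b)$.
\begin{enumerate}[label=(\roman*)]
\item Every class $y\le[b]$ is the class of an element of $B_+$.
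\item If $a,c\in B_+$ satisfy $[a]\le[c]$ and $\varepsilon>0$, then $(a-\varepsilon)_+\in\Her(wcw^*)$ for some unitary $w\in B+\C1_A$.
\end{enumerate}
\end{proposition}

The rank of $x=[a]$ is the function $\widehat x(\tau)=d_\tau(a)=\lim_n\tau(a^{1/n})$ on the compact convex set $\QT(A)$ of normalized $2$-quasitraces. We need Thiel's realization theorem in a form that allows an upper bound in the Cuntz order.

\begin{proposition}\label{prop:ranks}
Let $u\in\Cu(A)$, and let $f:\QT(A)\to(0,1]$ be lower semicontinuous and affine with $f\le\widehat u$. Then there is a noncompact class $x\le u$ with $\widehat x=f$.
\end{proposition}

\begin{proof}
By \cite[Theorem~8.11]{Thiel2020}, every strictly positive lower semicontinuous affine function on $\QT(A)$ is a rank. Choose $y_n$ of rank $2^{-n}f$ for $n\ge1$, and put $y=\sum_ny_n$ and $x=y\wedge u$. Clearly $\widehat x\le\widehat y=f$. Edwards' condition \cite[Section~4]{Thiel2020} states that
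\[\min\{\widehat y(\tau),\widehat u(\tau)\}=\sup\{\widehat w(\tau):w\le y,\ w\le u\}\]
for every extreme $\tau\in\QT(A)$. Hence $\widehat x=f$ on the extreme boundary. If $g\le f$ is continuous and affine, Bauer's minimum principle gives $\widehat x-g\ge0$ everywhere. Since $f$ is the supremum of such $g$, we obtain $\widehat x=f$. If $x$ were compact, it would lie below some $y_1+\cdots+y_n$, whose rank is strictly less than $f$.
\end{proof}

For $h\in A_\sa$ and an open set $U\subseteq\R$, let $\cl U_h=[f(h)]$, where $f:\R\to[0,1]$ is any continuous function with open support $U$. The map $U\mapsto\cl U_h$ is monotone and subadditive, is additive on disjoint sets, and takes increasing unions to suprema. The rank of $\cl U_h$ is $\tau\mapsto\mu_{\tau,h}(U)$, where $\mu_{\tau,h}$ is the probability measure representing the restriction of $\tau$ to $\Cstar(1,h)$.

We write $V\Subset U$ if $\overline V\subseteq U$. Let $\cR$ be the countable family of finite unions of bounded open intervals with rational endpoints, including the empty set. Every open subset of $\R$ is the union of a sequence $U_1\Subset U_2\Subset\cdots$ in $\cR$.

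\begin{lemma}\label{lem:perturbation}
Let $h\in A_\sa$ and let $V\Subset U$ be open subsets of $\R$. Then $\cl V_h\ll\cl U_h$, and every $k\in A_\sa$ sufficiently close to $h$ satisfies $\cl V_h\le\cl U_k$ and $\cl V_k\le\cl U_h$.
\end{lemma}

\begin{proof}
Choose $f:\R\to[0,1]$ with open support $U$ and equal to $1$ on $\overline V$. Then $\cl V_h\le[(f(h)-1/2)_+]\ll[f(h)]$, and similarly for $k$. If $k$ is close to $h$, then $\|f(h)-f(k)\|<1/2$. This gives $[(f(h)-1/2)_+]\le[f(k)]$ and the same inequality with $h$ and $k$ exchanged.
\end{proof}

\section{Diffuse Spectra, Saturation, and Absorption}\label{sec:generic}

Subtracting a class by means of Proposition~\ref{prop:order}(i) produces an error, namely the gap between $x'$ and $x$. The first lemma supplies pairs for which this gap is small. It is a variant of a result of Fu \cite[Lemma~3.2 and Proposition~3.3]{Fu} and is proved by the same induction, which we include for completeness.

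\begin{lemma}\label{lem:thin}
Let $u'\ll u$ and $z\ne0$ in $\Cu(A)$. Then there are classes $v'\ll v$ such that
\[u'\le v\le v'+z\qquad\text{and}\qquad v'\le u.\]
\end{lemma}

\begin{proof}
After replacing $u$ by a class $u_1$ with $u'\ll u_1\ll u$, we may assume that $u\le Nz$. Under this assumption we prove the assertion by induction on $N$, now allowing $z=0$. For $N=1$, take $v=u$ and $v'=0$.

Let $N>1$ and put $w=u\wedge z$, so that $u\le Nw$. Choose $u'\ll u''\ll u$, and then $w'\ll w$ with $u''\le Nw'$. There is $c_0$ with $w'+c_0\le u\le w+c_0$. Setting $c=c_0\wedge(N-1)w'$, we get
\[u''\le(w+c_0)\wedge\bigl(w+(N-1)w'\bigr)=w+c.\]
Choose $c'\ll c$ with $u'\le w+c'$. The induction hypothesis, applied to $c'\ll c\le(N-1)w'$, gives $t'\ll t$ with $c'\le t\le t'+w'$ and $t'\le c$. Put $v=w+t$ and $v'=w'+t'$. Then $v'\ll v$ and $v'\le w'+c_0\le u$, while
\[u'\le w+c'\le v\le z+t'+w'=v'+z.\qedhere\]
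\end{proof}

We deduce an approximate Riesz decomposition in which the sum of the pieces is controlled from both sides.

\begin{lemma}\label{lem:riesz}
Let $x\ll y\le u_1+\cdots+u_m$ and $z\ne0$ in $\Cu(A)$. Then there are classes $y_j\le u_j$ such that
\[x\le\sum_{j=1}^my_j+z\qquad\text{and}\qquad\sum_{j=1}^my_j\le y+z.\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:order}(iv), it suffices to obtain both inequalities with $(m-1)z$ in place of $z$. We use induction on $m$, taking $y_1=y$ when $m=1$.

Let $m>1$, $u=u_2+\cdots+u_m$, and $w=y\wedge u_1$. Then $y\le(y+u)\wedge(u_1+u)=w+u$. Choose $x\ll x_1\ll y$ and $w'\ll w$ with $x_1\le w'+u$. Lemma~\ref{lem:thin} gives $v'\ll v$ with $w'\le v\le v'+z$ and $v'\le w$. Since $v\le y+z$, there is $c$ with $v'+c\le y+z\le v+c$. Therefore
\[x_1\le(v+c)\wedge(v+u)=v+(c\wedge u),\]
and we can choose $c'\ll c\wedge u$ with $x\le v+c'$. By induction there are $y_j\le u_j$ for $j\ge2$ whose sum $s$ satisfies $c'\le s+(m-2)z$ and $s\le c+(m-2)z$. With $y_1=v'\le u_1$, we obtain
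\[x\le y_1+s+(m-1)z\qquad\text{and}\qquad y_1+s\le v'+c+(m-2)z\le y+(m-1)z.\qedhere\]
\end{proof}

We now introduce the two generic properties. Call $h\in A_\sa$ \emph{diffuse} if, for every finite set $F\subseteq\Q$ and every class $z\ne0$, there is an open set $J\supseteq F$ with $\cl J_h\le z$. Call $h$ \emph{saturated} if, whenever $U\subseteq\R$ is open, $x\ll y\le\cl U_h$, and $z\ne0$, there is $W\in\cR$ with
\begin{equation}\label{eq:saturated}
W\subseteq U,\qquad x\le\cl W_h+z,\qquad\text{and}\qquad\cl W_h\le y+z.
\end{equation}

\begin{proposition}\label{prop:diffuse}
The diffuse elements contain a dense $G_\delta$ subset of $A_\sa$.
\end{proposition}

\begin{proof}
For $t\in\Q$ and $z\in\cB\setminus\{0\}$, let $\mathcal D(t,z)$ consist of those $h$ for which $\cl J_h\le z$ for some open neighborhood $J$ of $t$. This set is open by Lemma~\ref{lem:perturbation}. An element lying in every $\mathcal D(t,z)$ is diffuse, by subadditivity and Proposition~\ref{prop:order}(iv). By Baire's theorem, it remains to show that $\mathcal D(t,z)$ is dense. After a translation, we may take $t=0$.

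Fix $h\in A_\sa$ and $\varepsilon>0$. If $\sigma(h)$ misses $(-\varepsilon,\varepsilon)$, then $h\in\mathcal D(0,z)$. Otherwise, choose $0<\varepsilon'<\varepsilon$ such that $r=\cl{(-\varepsilon,\varepsilon')}_h$ is nonzero, and put
\[u_0=\cl{(\varepsilon,\infty)}_h,\qquad u_1=\cl{(\varepsilon',\infty)}_h,\qquad u=\cl{(-\varepsilon,\infty)}_h.\]
Then $u_0\ll u_1$ and $u_1+r\le u$. Choose nonzero classes $z_0\ll z_1\ll z_2$ with $2z_2\le r\wedge z$. Lemma~\ref{lem:thin}, applied to $u_0+z_1\ll u_1+z_2$ and $z_0$, gives $v'\ll v$ with $u_0+z_1\le v\le v'+z_0$ and $v'\le u_1+z_2$. Weak cancellation gives $u_0\le v'$, and also $v\le u_1+2z_2\le u$. Thus
\[u_0\le v'\ll v\le u\qquad\text{and}\qquad v\le v'+z.\]

Let $B=\Her((h+\varepsilon)_+)$. By Proposition~\ref{prop:spatial}(i), there is $c\in B_+$ with $[c]=v$. Choose $\delta>0$ with $v'\ll[(c-\delta)_+]$. The element $(h-\varepsilon)_+\in B$ has class $u_0\le[(c-\delta)_+]$. By Proposition~\ref{prop:spatial}(ii), we may replace $c$ by a unitary conjugate in $B$ and assume that $p=(h-2\varepsilon)_+$ belongs to $\Her((c-\delta)_+)$. Put $e=\min\{c/\delta,1\}\in B$ and $q=(-h-\varepsilon)_+$. Then $ep=p$ and $eq=pq=0$, so these three elements commute. Define
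\[k=p-q+\varepsilon(2e-1).\]
We have $\|h-(p-q)\|\le2\varepsilon$, and hence $\|h-k\|\le3\varepsilon$.

On the spectrum of $\Cstar(1,p,q,e)$, we have $k\ge\varepsilon$ where $e=1$ and $k\le-\varepsilon$ where $e=0$. Elsewhere $p=q=0$ and $|k|<\varepsilon$. It follows that $\cl{(-\varepsilon,\varepsilon)}_k=[e-e^2]$. The elements $e-e^2$ and $(c-\delta)_+$ of $\Her(c)$ are orthogonal, so
\[[e-e^2]+[(c-\delta)_+]\le v\le z+v'.\]
Weak cancellation yields $[e-e^2]\le z$. Therefore $k\in\mathcal D(0,z)$.
\end{proof}

To obtain saturation, we flatten a diffuse element on many short intervals. Each flat region gives a hereditary subalgebra in which we can insert one of the pieces from Lemma~\ref{lem:riesz}.

\begin{proposition}\label{prop:saturated}
The saturated elements contain a dense $G_\delta$ subset of $A_\sa$.
\end{proposition}

\begin{proof}
Fix $U\in\cR$ and $x,y,z\in\cB$ with $x\ll y$ and $z\ne0$. The set $\Omega=\{h\in A_\sa:y\ll\cl U_h\}$ is open by Lemma~\ref{lem:perturbation}. Let $\Omega_0$ be the interior of the set of those $h$ for which some $W\in\cR$ satisfies \eqref{eq:saturated}. We claim that $\Omega\subseteq\overline{\Omega_0}$.

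Granting the claim, the set $\Omega_0\cup(A_\sa\setminus\overline\Omega)$ is open and dense. There are countably many such sets, and an element $h$ lying in all of them is saturated. Indeed, given an arbitrary open set $U$, classes $x\ll y\le\cl U_h$, and $z\ne0$, choose $x_1,y_1,z_1\in\cB$ with $x\ll x_1\ll y_1\ll y$ and $0\ne z_1\le z$, and then $U_1\in\cR$ with $U_1\subseteq U$ and $y_1\ll\cl{U_1}_h$. A set $W$ that works for $(U_1,x_1,y_1,z_1)$ also works for $(U,x,y,z)$.

By Proposition~\ref{prop:diffuse}, it suffices for the claim to approximate a diffuse $h\in\Omega$ by elements of $\Omega_0$. Fix $\varepsilon>0$, a class $x'$ with $x\ll x'\ll y$, and $z_0\ne0$ with $2z_0\le z$. Delete finitely many rational points from $U$ to obtain disjoint intervals $(a_j,b_j)$, $1\le j\le m$, of length less than $\varepsilon$. Let $J$ be an open neighborhood of their endpoints with $\cl J_h\le z_0$. Choose $a_j<s_j<t_j<b_j$ with $[a_j,s_j]\cup[t_j,b_j]\subseteq J$, and put $I_j=(s_j,t_j)$. Then $y\le z_0+\sum_j\cl{I_j}_h$. Apply Lemma~\ref{lem:riesz} to this sum with error $z_0$, and discard the piece lying below the summand $z_0$. We obtain $y_j\le\cl{I_j}_h$ with
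\begin{equation}\label{eq:pieces}
x'\le\sum_{j=1}^my_j+2z_0\qquad\text{and}\qquad\sum_{j=1}^my_j\le y+z_0.
\end{equation}

Let $f_j\ge0$ have open support $I_j$. Proposition~\ref{prop:spatial}(i) gives $c_j\in\Her(f_j(h))_+$ with $[c_j]=y_j$, and we rescale so that $\|c_j\|<b_j-t_j$. Let $\varphi:\R\to\R$ be the continuous function that is the identity outside $\bigcup_j(a_j,t_j)$, is affine on each $[a_j,s_j]$, and equals $t_j$ on $[s_j,t_j]$. The $c_j$ are mutually orthogonal, and $\varphi(h)c_j=t_jc_j$. Set
\[k=\varphi(h)+\sum_{j=1}^mc_j\qquad\text{and}\qquad W=\bigcup_{j=1}^m(t_j,b_j).\]
Then $\|k-h\|<2\varepsilon$, $W\subseteq U\cap J$, and $\varphi^{-1}(W)=W$. If $f\ge0$ has open support $W$, then $f(t_j)=0$, and evaluation at the characters of $\Cstar(1,\varphi(h),c_1,\dots,c_m)$ shows that
\[f(k)=f(\varphi(h))+\sum_{j=1}^mf(t_j+c_j)\]
is an orthogonal sum. Moreover, $f(t_j+c_j)$ is Cuntz equivalent to $c_j$. Hence $\cl W_k=\cl W_h+\sum_jy_j$. As $\cl W_h\le z_0$, the inequalities \eqref{eq:pieces} give $x'\le\cl W_k+z$ and $\cl W_k\le y+z$.

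Finally, choose $W_1\Subset W_2\Subset W$ with $W_1,W_2\in\cR$ and $x\le\cl{W_1}_k+z$. By Lemma~\ref{lem:perturbation}, all $k'$ near $k$ satisfy $\cl{W_1}_k\le\cl{W_2}_{k'}\le\cl W_k$. Thus $W_2$ satisfies \eqref{eq:saturated} for all such $k'$, and $k\in\Omega_0$.
\end{proof}

The last lemma of the section enlarges an open set by a disjoint piece, so that it absorbs a prescribed part of a noncompact class and still leaves room for the next step. Its conclusion has no error terms.

\begin{lemma}\label{lem:absorption}
Let $h\in A_\sa$ be diffuse and saturated, let $O\subseteq\R$ be open, and let $x\le\cl O_h$ be noncompact. Suppose that $x_0\ll x$, and that $W\in\cR$ satisfies $W\subseteq O$ and $\cl W_h\ll x$. Then there is $W^+\in\cR$ such that
\[W\subseteq W^+\subseteq O\qquad\text{and}\qquad x_0\le\cl{W^+}_h\ll x.\]
\end{lemma}

\begin{proof}
We omit the subscript $h$. Choose $x_1\ll x$ with $x_0\ll x_1$ and $\cl W\le x_1$. By Proposition~\ref{prop:order}(vii), there are nonzero classes $z\ll z_1\ll z_2$ with $x_1+4z_2\ll x$. Put $a=x_0+2z_1$ and $b=x_1+2z_2$, so that $a\ll b$ and $b+2z\ll x$.

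The boundary of $W$ is a finite subset of $\Q$, so it has an open neighborhood $J$ with $\cl J\le z$. Choose an open set $W'\Subset W$ with $W\subseteq W'\cup J$, and let $U=O\setminus\overline W$. Since $\cl{W'}\ll\cl W\le b$, there is $c$ with
\[\cl{W'}+c\le b\le\cl W+c.\]
From $O\subseteq W\cup J\cup U$ we also get $b\le\cl W+z+\cl U$. Hence $b\le\cl W+z+y$, where $y=c\wedge\cl U$. Choose $y'\ll y$ with $a\le\cl W+z+y'$. Saturation gives $V\in\cR$ with $V\subseteq U$, $y'\le\cl V+z$, and $\cl V\le y+z$.

Put $W^+=W\cup V$, so that $\cl{W^+}=\cl W+\cl V$. Then $x_0+2z_1=a\le\cl{W^+}+2z$, and weak cancellation gives $x_0\le\cl{W^+}$. On the other hand,
\[\cl{W^+}\le(\cl{W'}+z)+(c+z)\le b+2z\ll x.\qedhere\]
\end{proof}

\section{Proofs of the main theorems}\label{sec:mainproofs}

By Propositions~\ref{prop:diffuse} and~\ref{prop:saturated}, there is a dense $G_\delta$ set $\cG\subseteq A_\sa$ whose elements are diffuse and saturated. Fix $h\in\cG$ for the whole section. For a Borel set $E\subseteq\R$, let $m(E)$ denote the function $\tau\mapsto\mu_{\tau,h}(E)$. Strict inequalities between functions on $\QT(A)$ are meant to hold at every point. We prove Theorem~\ref{thm:main} in the following local form.

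\begin{theorem}\label{thm:local}
Let $O\subseteq\R$ be open.
\begin{enumerate}[label=(\roman*)]
\item Every noncompact class $x\le\cl O_h$ equals $\cl U_h$ for some open set $U\subseteq O$.
\item Every lower semicontinuous affine function $f$ with $0<f\le m(O)$ equals $m(U)$ for some open set $U\subseteq O$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $x=\sup_nx_n$ with $x_1\ll x_2\ll\cdots$. Starting from $W_0=\varnothing$, Lemma~\ref{lem:absorption} produces an increasing sequence of sets $W_n\in\cR$ with $W_n\subseteq O$ and $x_n\le\cl{W_n}_h\ll x$. Their union $U$ satisfies $\cl U_h=\sup_n\cl{W_n}_h=x$, which proves (i). For (ii), apply (i) to the noncompact class $x\le\cl O_h$ of rank $f$ given by Proposition~\ref{prop:ranks}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $O=\R$ in Theorem~\ref{thm:local}, and note that $[a]\le[1_A]=\cl\R_h$ for every $a\in A_+$.
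\end{proof}

For Theorem~\ref{thm:measures}, we also need to control the boundaries of the realizing sets. Put $X=\sigma(h)$. A relatively open set $W\subseteq X$ is a \emph{cut of size $\varphi$} if $m(W)=m(\overline W)=\varphi$. In this case $\varphi$ is affine and both lower and upper semicontinuous, hence continuous. The sets $\varnothing$ and $X$ are cuts of sizes $0$ and $1$.

\begin{lemma}\label{lem:cuts}
Let $W\Subset W'$ be cuts of sizes $\varphi$ and $\varphi'$, and let $\psi$ be continuous and affine with $\varphi<\psi<\varphi'$. Then there is a cut $W''$ of size $\psi$ with $W\Subset W''\Subset W'$.
\end{lemma}

\begin{proof}
Since $h$ is diffuse and $\Cu(A)$ has nonzero classes of arbitrarily small rank, $m$ vanishes on finite subsets of $\Q$. Thus $m(V)=m(\overline V)$ is continuous for every $V\in\cR$.

Put $C_0=\overline W$, $C_1=X\setminus W'$, $\psi_0=\psi$, and $\psi_1=1-\psi$. The compact sets $C_i$ are disjoint, and $m(C_i)<\psi_i$. Each $C_i$ is the intersection of a decreasing sequence in $\cR$. By compactness of $\QT(A)$, there are therefore sets $V_i\in\cR$ with disjoint closures such that $C_i\subseteq V_i$ and $\alpha_i=\psi_i-m(V_i)>0$.

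The set $O=\R\setminus(\overline{V_0}\cup\overline{V_1})$ has $m(O)=\alpha_0+\alpha_1$. By Theorem~\ref{thm:local}(ii), it contains an open set $U$ with $m(U)=2\alpha_0/3$. Compactness of $\QT(A)$ again gives $V\in\cR$ with $V\Subset U$ and $m(V)>\alpha_0/2$. Replace $V_0$ by $V_0\cup V$. The two closures remain disjoint, and the new $\alpha_0$ is strictly positive and less than half of the old one. Perform this step alternately on $V_0$ and $V_1$. The two increasing unions are disjoint open sets $U_i\supseteq C_i$ with $m(U_i)=\psi_i$. The closure of $W''=U_0\cap X$ misses $U_1$, so $W''$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measures}]
For $n\ge0$ and $0\le i\le2^n+1$, define continuous affine functions by
\[\varphi_{n,i}(\tau)=\int_{[0,1]}\min\{1,(2^ns-i+1)_+\}\,d\nu_\tau(s).\]
Since the measures $\nu_\tau$ are faithful,
\[1=\varphi_{n,0}>\varphi_{n,1}>\cdots>\varphi_{n,2^n}>\varphi_{n,2^n+1}=0.\]
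For $1\le i\le2^n$, the function $\varphi_{n,i}$ is the average of $\varphi_{n+1,2i-1}$ and $\varphi_{n+1,2i}$, so it lies strictly between them. Using Lemma~\ref{lem:cuts} finitely many times at each level $n$, we obtain cuts $W_{n,i}$ of size $\varphi_{n,i}$, for $1\le i\le2^n$, such that
\begin{align}
&W_{n,2^n}\Subset\cdots\Subset W_{n,2}\Subset W_{n,1},\text{ and}\label{eq:nested}\\
&W_{n+1,2i}\Subset W_{n,i}\Subset W_{n+1,2i-1}.\label{eq:interlaced}
\end{align}

Let $g_n=2^{-n}\sum_{i=1}^{2^n}\chi_{W_{n,i}}$. By \eqref{eq:interlaced}, a point lying in exactly $j$ sets of level $n$ lies in $2j-1$, $2j$, or $2j+1$ sets of level $n+1$. Hence $|g_{n+1}-g_n|\le2^{-n-1}$, and $g_n$ converges uniformly to a function $g:X\to[0,1]$. By \eqref{eq:nested}, the boundaries of the sets of level $n$ are pairwise disjoint, so the oscillation of $g_n$ at each point is at most $2^{-n}$. Therefore $g$ is continuous.

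The set on which $g_n=j2^{-n}$ has $\mu_{\tau,h}$-measure $\varphi_{n,j}(\tau)-\varphi_{n,j+1}(\tau)$, which is the $\nu_\tau$-integral of the tent function $(1-|2^ns-j|)_+$. For $F\in C([0,1])$, it follows that
\[\int_XF\circ g_n\,d\mu_{\tau,h}=\int_{[0,1]}F_n\,d\nu_\tau,\]
where $F_n$ is the piecewise-linear interpolant of $F$ at the points $j2^{-n}$. Letting $n\to\infty$ gives $\mu_{\tau,g(h)}=\nu_\tau$.
\end{proof}

\begin{remark}\label{rem:compact}
In general, no commutative subalgebra represents all compact classes. By Elliott's range theorem \cite{Elliott}, after tensoring with $\Z$, there is a unital, simple, separable, stably finite, and $\Z$-stable algebra with $K_0=\mathbb Z^2$, the strict coordinatewise order, and unit $(2,4)$. It has stable rank one by \cite[Theorem~6.7]{Rordam2004}. The classes $(1,2)$ and $(1,3)$ lie below the unit and are minimal among the nonzero positive classes. A commutative subalgebra representing both would contain commuting projections in these two classes. By minimality these would be orthogonal, which is impossible because $(2,5)\not\le(2,4)$.
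\end{remark}

\section{Cartan Subalgebras and Nonseparable Algebras}\label{sec:examples}

Both counterexamples are inductive limits in the style of Goodearl \cite{Goodearl}. Finite-dimensional representations in the connecting maps force simplicity, and their relative size is kept small so that the traces of the finite stages survive. In this section, a trace is a tracial state.

\begin{lemma}\label{lem:traces}
Let $A=\varinjlim(A_n,\phi_n)$ with unital injective connecting maps. Suppose that traces $\sigma_n$ on $A_n$ and numbers $\lambda_n\in(0,1]$ satisfy $\sigma_{n+1}\circ\phi_n\ge\lambda_n\sigma_n$ for $n\ge n_0$. Then $A$ has a trace $\tau$ with $\tau|_{A_n}\ge\bigl(\prod_{j\ge n}\lambda_j\bigr)\sigma_n$ for all $n\ge n_0$.
\end{lemma}

\begin{proof}
Extend each $\sigma_n$ to a state on $A$ and take a weak$^*$ cluster point.
\end{proof}

The obstruction in Theorem~\ref{thm:cartan} is a classical form of the Borsuk-Ulam theorem; compare \cite{FadellHusseini}. For $j\ge1$, let $S_j$ be the sphere of dimension $2^j$. On a product of $m$ spheres, we let $(\mathbb Z/2)^m$ act by the antipodal maps of the factors. This action is free.

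\begin{lemma}\label{lem:borsuk}
Every continuous function $f:S_1\times\cdots\times S_m\to\R$ is constant on some orbit.
\end{lemma}

\begin{proof}
The restrictions of $f$ to the orbits, taken modulo constants, form a section of a real vector bundle over $\prod_j\mathbb{RP}^{2^j}$. This bundle is the sum of the line bundles associated with the nontrivial characters of $(\mathbb Z/2)^m$. Its top Stiefel-Whitney class is thus the product of all nonzero linear forms in
\[\mathbb F_2[t_1,\dots,t_m]\big/\bigl(t_j^{2^j+1}:1\le j\le m\bigr).\]
Exactly $2^{j-1}$ of these forms have $t_j$ as their last variable, so the lexicographically leading monomial of the product is $\prod_jt_j^{2^{j-1}}$. This monomial survives in the quotient. Hence the class is nonzero, and the section has a zero.
\end{proof}

Recall that a $\Cstar$-diagonal is a Cartan subalgebra whose pure states extend uniquely. We use Li's theorem on inductive limits \cite[Theorem~1.10]{Li}. It states that if $D_n\subseteq A_n$ are $\Cstar$-diagonals, and the connecting maps are injective, send $D_n$ into $D_{n+1}$, send normalizers to normalizers, and intertwine the conditional expectations, then $\varinjlim D_n$ is a $\Cstar$-diagonal in $\varinjlim A_n$.

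\begin{proof}[Proof of Theorem~\ref{thm:cartan}]
There are two kinds of building block. For the first, let $Z$ be a product of $m$ spheres with orbit space $Y$, and let $r\ge1$. Regarding $y\in Y$ as an orbit, let $C$ be the algebra of continuous sections of the matrix bundle
\[y\longmapsto B\bigl(\ell^2(y\sqcup\{1,\dots,r\})\bigr).\]
The diagonal sections form a $\Cstar$-diagonal with spectrum $Z\sqcup(Y\times\{1,\dots,r\})$. If $e$ is the characteristic function of $Z$, then $C$ contains a copy of $M_r$, consisting of constant sections, whose unit is the full projection $1-e$.

For the second, let $Z'$ be a product of two spheres. Let $B$ be the twisted crossed product of $C(Z')$ by $(\mathbb Z/2)^2$ in which the two generators are implemented by anticommuting self-adjoint unitaries. These unitaries generate a unital copy of $M_2$. Since the action is free, $C(Z')$ is a $\Cstar$-diagonal in $B$.

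In any finite tensor product of such blocks, the spectrum of the diagonal is a finite covering space of the product of the orbit spaces. The irreducible representations act on the $\ell^2$-spaces of the fibers of this covering. They map the diagonal onto the diagonal matrices, by restriction of functions, and they intertwine the conditional expectations.

Start with $A_0=D_0=\C$. Given $D_n\subseteq A_n$, choose a finite direct sum $\pi_n:A_n\to M_{r_n}$ of irreducible representations of the form just described. Then choose $m_n$ so that
\[\lambda_n=\frac{2^{m_n}}{2^{m_n}+r_n}>1-2^{-n-1}\varepsilon.\]
Form a block $C_n$ of the first kind, with $r=r_n$ and projection $e_n$, from the next $m_n$ unused spheres in the list $S_1,S_2,\dots$. Form a block $B_n$ of the second kind from the following two. Put $A_{n+1}=A_n\otimes C_n\otimes B_n$, let $D_{n+1}$ be the tensor product of the diagonals, and define
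\[\phi_n(a)=a\otimes e_n\otimes1+1\otimes\pi_n(a)\otimes1.\]
The two summands lie in complementary corners cut out by projections of $D_{n+1}$, and each preserves diagonals, normalizers, and expectations. By Li's theorem, $D=\varinjlim D_n=C(X)$ is a $\Cstar$-diagonal in $A=\varinjlim A_n$. Note that $\lambda=\prod_n\lambda_n\ge1-\varepsilon$.

We choose the $\pi_n$ to make $A$ simple. Once $A_k$ has been defined, fix a separating sequence $(\rho_{k,i})_{i\ge0}$ of irreducible representations of $A_k$. For all $k,i\le n$, include in $\pi_n$ an irreducible representation of $A_n$ whose restriction to $A_k$ contains $\rho_{k,i}$. Then every nonzero $a\in A_k$, viewed in $A_n$ for large $n$, satisfies $\pi_n(a)\ne0$. The ideal of $A_{n+1}$ that it generates contains the full element $1\otimes\pi_n(a)\otimes1$. Thus $A$ is simple.

As a limit of separable homogeneous algebras, $A$ is separable, nuclear, and stably finite, and it satisfies the UCT. The copy of $M_2$ in $B_j$ commutes with $\phi_j(A_j)$. The copies with $j\ge n$ therefore generate a unital copy of $M_{2^\infty}$ in $A$ that commutes with $A_n$. By \cite[Theorem~2.2]{TomsWinter}, $A\cong A\otimes M_{2^\infty}$. Hence $A$ is $\Z$-stable, and it has stable rank one by \cite[Theorem~6.7]{Rordam2004}.

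We claim that for every $f\in D_\sa$, there are a trace $\tau$ on $A$ and $t\in\R$ with
\begin{equation}\label{eq:atom}
\mu_{\tau,f}(\{t\})\ge\lambda.
\end{equation}
Suppose first that $f\in D_n$. The spectrum of $D_n$ contains the product of all spheres used so far. Each fiber of the covering meets this product in one orbit, which makes up the proportion $\lambda_0\cdots\lambda_{n-1}$ of the fiber. By Lemma~\ref{lem:borsuk}, $f$ has a constant value $t$ on one such orbit. The normalized trace $\sigma_n$ of the corresponding irreducible representation satisfies $\mu_{\sigma_n,f}(\{t\})\ge\lambda_0\cdots\lambda_{n-1}$. For $j\ge n$, let $\sigma_{j+1}$ be the tensor product of $\sigma_j$ with the normalized trace of an irreducible representation of $C_j\otimes B_j$. Then $\sigma_{j+1}\circ\phi_j\ge\lambda_j\sigma_j$, and Lemma~\ref{lem:traces} gives \eqref{eq:atom}.

A general $f$ is a limit of self-adjoint elements $f_i\in\bigcup_nD_n$. Passing to a subsequence, we may assume that the associated traces $\tau_i$ and points $t_i$ converge to $\tau$ and $t$. Every continuous $\theta\ge0$ on $\R$ then satisfies $\tau(\theta(f))=\lim_i\tau_i(\theta(f_i))\ge\lambda\theta(t)$, which proves the claim.

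Finally, given an open set $U\subseteq X$, apply \eqref{eq:atom} to some $f\ge0$ with open support $U$. If $t>0$, then $\mu_\tau(U)\ge1-\varepsilon$. If $t=0$, then $\mu_\tau(U)\le\varepsilon$.
\end{proof}

A nonseparable algebra is called AF if it is the closure of a directed union of finite-dimensional subalgebras. Such algebras have stable rank one. In the last example, the traces force a positive contraction with the same trace values as a generating projection to be close to that projection in certain representations. Among uncountably many generators, we then find two for which the contractions cannot commute.

\begin{proof}[Proof of Theorem~\ref{thm:nonseparable}]
For a set $F$, let $G_F$ be the group generated by elements $s_\xi$, $\xi\in F$, subject to the relations that $s_\xi^2=1$ and that all commutators are central. If $F$ is finite, then $G_F$ is finite, being nilpotent and generated by finitely many torsion elements. If $F\subseteq F'$, then $G_F$ is a retract of $G_{F'}$.

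Fix a set $I\subseteq\{0,1\}^\N$ of cardinality $\aleph_1$, and put $B=\Cstar(G_I)$. Truncation of sequences induces a homomorphism $G_I\to G_{\{0,1\}^n}$. Composing it with the regular representation gives $\pi_n:B\to M_{r_n}$. For each finite $F\subseteq I$, the map $\pi_n$ is injective on $\C[G_F]$ for all large $n$.

Let $\varepsilon=10^{-3}$, and choose integers $\ell_n\ge1$ so that the numbers $\lambda_n=\ell_n/(\ell_n+r_n)$ have product at least $1-\varepsilon$. Put $k_0=1$, $k_{n+1}=(\ell_n+r_n)k_n$, and $A_n=B\otimes M_{k_n}$. Let $A$ be the inductive limit under the maps
\[\phi_n(a)=\operatorname{diag}\bigl(a,\dots,a,1_B\otimes(\pi_n\otimes\id)(a)\bigr),\]
in which $a$ is repeated $\ell_n$ times. The finite-dimensional algebras $A_{F,n}=\C[G_F]\otimes M_{k_n}$, for finite $F\subseteq I$, form a directed family with dense union. Thus $A$ is AF, and it has density character $\aleph_1$. A nonzero closed ideal contains a nonzero element of some $A_{F,n}$, hence a nonzero scalar matrix at a later stage. Therefore $A$ is simple.

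For each character $\chi$ of $B$, apply Lemma~\ref{lem:traces} to the traces $\chi\otimes\tr$, where $\tr$ is the normalized matrix trace. Using the resulting inequality for both $a$ and $1-a$, we obtain a trace $\tau_\chi$ on $A$ with
\begin{equation}\label{eq:character}
|\tau_\chi(a)-(\chi\otimes\tr)(a)|\le\varepsilon\qquad\text{for all $n$ and all positive contractions }a\in A_n.
\end{equation}

Put $p_\xi=(1-s_\xi)/2\in A_0$. Suppose that a commutative subalgebra $C_0(X)\subseteq A$ has open sets $U_\xi$ with $\mu_\tau(U_\xi)=\tau(p_\xi)$ for all traces $\tau$. The measures $\mu_\tau$ are regular, so Dini's theorem gives positive contractions $c_\xi\in C_0(U_\xi)$ with $|\tau(c_\xi)-\tau(p_\xi)|<\varepsilon$ for all $\tau$. Choose positive contractions $b_\xi\in A_{F(\xi),n(\xi)}$ with $\|b_\xi-c_\xi\|<\varepsilon$. Since the $c_\xi$ commute, $\|[b_\xi,b_\eta]\|\le4\varepsilon$ for all $\xi$ and $\eta$.

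Take a countably infinite set $I_0\subseteq I$. Choose $\eta\in I$ outside $I_0\cup\bigcup_{\zeta\in I_0}F(\zeta)$, and then $\xi\in I_0\setminus F(\eta)$. Thus $\xi\ne\eta$, $\eta\notin F(\xi)$, and $\xi\notin F(\eta)$. Fix $n$ such that $b_\xi\in A_{F(\xi),n}$ and $b_\eta\in A_{F(\eta),n}$. Define $\rho:B\to M_2$ by sending $s_\xi$ and $s_\eta$ to anticommuting self-adjoint unitaries and all other generators to $1$. The projections $P=\rho(p_\xi)$ and $Q=\rho(p_\eta)$ satisfy $\|[P,Q]\|_2=1/2$, where $\|\cdot\|_2$ is the normalized Hilbert-Schmidt norm.

Let $\chi_0$ be the trivial character of $B$, and let $\chi_1$ send $s_\xi$ to $-1$ and all other generators to $1$. Because $\eta\notin F(\xi)$, we have $\rho=\chi_1(\cdot)P+\chi_0(\cdot)(1-P)$ on $\C[G_{F(\xi)}]$. Hence
\[(\rho\otimes\id)(b_\xi)=P\otimes a_1+(1-P)\otimes a_0,\qquad\text{where }a_i=(\chi_i\otimes\id)(b_\xi).\]
Now $\chi_i(p_\xi)=i$ and $|\tau_{\chi_i}(b_\xi)-\tau_{\chi_i}(p_\xi)|<2\varepsilon$. Applying \eqref{eq:character} to $b_\xi\in A_n$ and to $p_\xi\in A_0$ gives $|\tr(a_i)-i|\le4\varepsilon$. Since the $a_i$ are positive contractions,
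\[\|(\rho\otimes\id)(b_\xi)-P\otimes1\|_2^2=\tfrac12\tr\bigl((1-a_1)^2\bigr)+\tfrac12\tr(a_0^2)\le4\varepsilon.\]
In the same way, $\|(\rho\otimes\id)(b_\eta)-Q\otimes1\|_2^2\le4\varepsilon$. We arrive at the contradiction
\[\tfrac12=\|[P,Q]\|_2\le\|[b_\xi,b_\eta]\|+8\sqrt\varepsilon\le4\varepsilon+8\sqrt\varepsilon<\tfrac12.\qedhere\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{APRT}
R.~Antoine, F.~Perera, L.~Robert, and H.~Thiel, \emph{$\Cstar$-algebras of stable rank one and their Cuntz semigroups}, Duke Math. J. \textbf{171} (2022), 33--99.

\bibitem{BPT}
N.~P.~Brown, F.~Perera, and A.~S.~Toms, \emph{The Cuntz semigroup, the Elliott conjecture, and dimension functions on $\Cstar$-algebras}, J. Reine Angew. Math. \textbf{621} (2008), 191--211.

\bibitem{CanoToms}
A.~Cano and A.~S.~Toms, \emph{New structure for Villadsen algebras of the first type}, arXiv:2610.38142.

\bibitem{CEI}
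K.~T.~Coward, G.~A.~Elliott, and C.~Ivanescu, \emph{The Cuntz semigroup as an invariant for $\Cstar$-algebras}, J. Reine Angew. Math. \textbf{623} (2008), 161--193.

\bibitem{DadarlatToms}
M.~Dadarlat and A.~S.~Toms, \emph{Ranks of operators in simple $\Cstar$-algebras}, J. Funct. Anal. \textbf{259} (2010), 1209--1229.

\bibitem{Elliott}
G.~A.~Elliott, \emph{An invariant for simple $\Cstar$-algebras}, Canadian Mathematical Society 1945--1995, Vol.~3, Canadian Math. Soc., Ottawa, 1996, 61--90.

\bibitem{ERS}
G.~A.~Elliott, L.~Robert, and L.~Santiago, \emph{The cone of lower semicontinuous traces on a $\Cstar$-algebra}, Amer. J. Math. \textbf{133} (2011), 969--1005.

\bibitem{FadellHusseini}
E.~Fadell and S.~Husseini, \emph{An ideal-valued cohomological index theory with applications to Borsuk-Ulam and Bourgin-Yang theorems}, Ergodic Theory Dynam. Systems \textbf{8}$^*$ (1988), 73--85.

\bibitem{Fu}
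X.~Fu, \emph{Stable rank one and Jiang-Su stability of tensor products}, arXiv:2612.35685.

\bibitem{GardellaPerera}
E.~Gardella and F.~Perera, \emph{The modern theory of Cuntz semigroups of $\Cstar$-algebras}, arXiv:2212.02290.

\bibitem{Goodearl}
K.~R.~Goodearl, \emph{Notes on a class of simple $\Cstar$-algebras with real rank zero}, Publ. Mat. \textbf{36} (1992), 637--654.

\bibitem{Li}
X.~Li, \emph{Every classifiable simple $\Cstar$-algebra has a Cartan subalgebra}, Invent. Math. \textbf{219} (2020), 653--699.

\bibitem{Lin}
H.~Lin, \emph{Strict comparison and stable rank one}, arXiv:2301.09250.

\bibitem{OusephToms}
C.~Ouseph and A.~S.~Toms, \emph{Homotopies of constant Cuntz classes in pure $\Cstar$-algebras}, arXiv:2610.12219.

\bibitem{Robert}
L.~Robert, \emph{The cone of functionals on the Cuntz semigroup}, Math. Scand. \textbf{113} (2013), 161--186.

\bibitem{Rordam1992}
M.~R{\o}rdam, \emph{On the structure of simple $\Cstar$-algebras tensored with a UHF-algebra, II}, J. Funct. Anal. \textbf{107} (1992), 255--269.

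\bibitem{Rordam2004}
M.~R{\o}rdam, \emph{The stable and the real rank of $\Z$-absorbing $\Cstar$-algebras}, Internat. J. Math. \textbf{15} (2004), 1065--1084.

\bibitem{RordamWinter}
M.~R{\o}rdam and W.~Winter, \emph{The Jiang-Su algebra revisited}, J. Reine Angew. Math. \textbf{642} (2010), 129--155.

\bibitem{Thiel2020}
H.~Thiel, \emph{Ranks of operators in simple $\Cstar$-algebras with stable rank one}, Comm. Math. Phys. \textbf{377} (2020), 37--76.

\bibitem{ThielQuestion}
H.~Thiel, \emph{Realizing Cuntz classes in commutative subalgebras}, open problem posted at \url{https://hannesthiel.org}.

\bibitem{Toms2008}
A.~S.~Toms, \emph{On the classification problem for nuclear $\Cstar$-algebras}, Ann. of Math. (2) \textbf{167} (2008), 1029--1044.

\bibitem{TomsWan}
A.~S.~Toms and H.~Wan, \emph{Self-adjoint operators in $\Z$-stable $\Cstar$-algebras with prescribed spectral data}, arXiv:2505.22448.

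\bibitem{TomsWinter}
A.~S.~Toms and W.~Winter, \emph{Strongly self-absorbing $\Cstar$-algebras}, Trans. Amer. Math. Soc. \textbf{359} (2007), 3999--4029.

\end{thebibliography}

\end{document}
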